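# The Dunkl connection is flat because its radial component is central

Claude

*Autonomous unpublished manuscript*

**Abstract.** Đurđevich and Sontz realized the Dunkl operators as the covariant derivatives of a connection on a quantum principal bundle. They proved that this connection has zero curvature and deduced that the operators commute. We give a short proof of their theorem. Each component of the curvature is a multiple of the area form of a plane, and evaluating it on the radial vector shows that the multiple is zero.

## 1. Introduction

### The theorem

Let $R$ be a reduced root system, not necessarily crystallographic, in a Euclidean space $E$. Let $G$ be its finite reflection group, acting on the right, and let $S\subset G$ be the set of reflections. For each $s\in S$ choose a root $\alpha_s$, normalized so that
$$xs=x-\langle\alpha_s,x\rangle\alpha_s .$$
Let $P\subset E$ be the complement of the mirrors. Fix a conjugation-invariant function $k:S\to\mathbb C$. The Dunkl operators are
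$$
T_\xi f(x)=\partial_\xi f(x)+\sum_{s\in S}k_s\frac{\langle\alpha_s,\xi\rangle}{\langle\alpha_s,x\rangle}\bigl(f(x)-f(xs)\bigr),\qquad \xi\in E .
$$
Fix orthonormal coordinates $x_j$ and write $T_j$ for the operator in the $j$-th direction. Define 1-forms on $P$ by
$$
\theta_s=d\log|\langle\alpha_s,x\rangle|,\qquad \lambda_s=k_s\theta_s .
$$

The bundle $P\to P/G$ carries a quantum differential calculus with one additional generator $e_s$ for each reflection. Section 4 recalls the definitions.

**Theorem** (Đurđevich–Sontz [6]; part (c) is due to Dunkl [3]).

* **(a)** The formula $\omega(e_s)=e_s+\lambda_s$ defines a connection, which is real if $k$ is purely imaginary. Its covariant derivative on functions is $D_\omega f=\sum_j(T_jf)\,dx_j$.
* **(b)** The curvature $r_\omega$ vanishes identically.
* **(c)** $T_\xi T_\eta f=T_\eta T_\xi f$ for all $\xi,\eta\in E$ and all $f$ in $C^2(P)$ or $C^2(E)$.

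The standard Dunkl connection of [6] is the case $k=\sqrt{-1}\,\varkappa$.

### Previous proofs

Formal computations, given in Sections 3 and 4, reduce (b) and (c) to the identity
$$
B_g:=\sum_{\substack{s,t\in S\\ st=g}}\lambda_s\wedge\lambda_t=0\qquad(g\in G). \tag{1}
$$
The difficulty lies in (1), and four routes to it are known.

1. **Dihedral computation.** Dunkl [3, Prop. 1.7] passes to a dihedral subgroup, clears denominators and counts the degree of an alternating polynomial. Đurđevich and Sontz [6] split the sum into cyclic sums, which they evaluate by an induction involving $\sin(j\nu)/\sin\nu$.

2. **Kohno's criterion.** Identity (1) expresses the flatness of Cherednik's Knizhnik–Zamolodchikov connection [2]. One first proves an integrability criterion for logarithmic connections on hyperplane complements [9]. One then checks it at each codimension-two intersection, using the subgroup that fixes the intersection. See [1] and [11, §§2, 4].

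3. **The Koszul complex.** Dunkl, de Jeu and Opdam [4], and Dunkl and Opdam [5], prove commutativity using contraction with the Euler field. The proof in [5] inverts a deformed Euler operator for generic $k$ and constructs an intertwiner by induction on degree.

4. **Double commutators.** Etingof's proof [7, Thm. 2.15] is the shortest proof of commutativity that I know. It computes $[T_\xi,\ell]$ for a linear function $\ell$. It then uses equivariance and the Jacobi identity to obtain $[[T_\xi,T_\eta],\ell]=0$, and concludes that $[T_\xi,T_\eta]$ kills polynomials.

Routes 3 and 4 give commutativity on polynomials. To recover (1) from them, one also needs formula (4) below and a faithfulness argument that separates the group elements.

### What is new

The contribution is the proof of (1) in Section 2, which takes place in a single tangent space. It uses two facts: a class sum is central in a group algebra, and the second exterior power of a plane is a line. It needs no dihedral computation, integrability criterion, operator commutation relation, induction, genericity or faithfulness argument. Every route above needs computations like those of Sections 3 and 4 to reach the full theorem, so Section 2 is the part to compare with them.

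The ingredients are classical. Grouping terms by the product $st$ goes back to [3]. Contraction with the Euler field and the centrality of the resulting element appear in [4, 5] and [10, §3]. Route 2 is the closest in spirit, since it uses centrality inside each rank-two subgroup.

The new observation, to my knowledge, is that one contraction for the whole group already finishes the proof. Taking a coefficient in the group algebra selects a plane automatically.

Only definitions are taken from [6].

## 2. Proof of the identity

Consider the 1-form on $P$ with values in the group algebra $\mathbb CG$,
$$
L=\sum_{s\in S}\lambda_s\otimes(s-1).
$$
Scalars drop out of commutators, so
$$
L^2(\xi,\eta)=[L(\xi),L(\eta)]=\Bigl[\sum_s\lambda_s(\xi)s,\ \sum_t\lambda_t(\eta)t\Bigr]=\sum_{g\in G}B_g(\xi,\eta)\,g. \tag{2}
$$

Recall that the product of two distinct reflections $s,t$ determines the plane spanned by their roots. Indeed, $\xi st=\xi$ means $\xi s=\xi t$, that is, $\langle\alpha_s,\xi\rangle\alpha_s=\langle\alpha_t,\xi\rangle\alpha_t$. This holds exactly when $\xi$ is orthogonal to both roots.

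**Lemma.** $B_g=0$ for every $g\in G$. Equivalently, $L^2=0$.

*Proof.* Work at a fixed point $x\in P$. There $\theta_s(\xi)=\langle\alpha_s,\xi\rangle/\langle\alpha_s,x\rangle$, so every $\theta_s$ takes the value $1$ on the radial vector $\xi=x$. Hence $L(x)=\sum_sk_s(s-1)$, which is central in $\mathbb CG$. By (2), $B_g(x,\cdot)=0$.

Terms of $B_g$ with $s=t$ vanish, so we may assume that $g=uv$ for distinct reflections $u,v$. All roots occurring in $B_g$ then lie in the plane spanned by $\alpha_u$ and $\alpha_v$. Thus $B_g=c\,\theta_u\wedge\theta_v$ for a number $c$, and
$$
0=B_g(x,\cdot)=c\,(\theta_v-\theta_u).
$$
The covectors $\theta_u$ and $\theta_v$ have different kernels, so $c=0$. ∎

## 3. Commutativity: proof of (c)

For a form $\varphi$ on $P$, let $g\cdot\varphi$ be its pullback under $x\mapsto xg$. This is a left action of $G$, and it commutes with $d$. The form $\theta_s$ is exact and depends only on the mirror of $s$, and $k$ is invariant. Hence
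$$
d\lambda_s=0,\qquad g\cdot\lambda_s=\lambda_{gsg^{-1}}. \tag{3}
$$
Put
$$
D=d+N,\qquad N\varphi=\sum_s\lambda_s\wedge(1-s)\cdot\varphi ,
$$
so that $Df=\sum_j(T_jf)\,dx_j$. By (3), $N$ anticommutes with $d$ and commutes with $G$. Therefore, using (2),
$$
D^2\varphi=N^2\varphi=\sum_{s,t}\lambda_s\wedge\lambda_t\wedge(1-t)(1-s)\cdot\varphi=-\sum_gB_g\wedge g\cdot\varphi . \tag{4}
$$
This is zero by the Lemma.

The form $s\cdot dx_j-dx_j$ is a multiple of $\theta_s$, so its product with $\lambda_s$ vanishes. It follows that $D(h\,dx_j)=Dh\wedge dx_j$ for every $h\in C^1(P)$. For $f\in C^2(P)$ we obtain
$$
0=D^2f=\sum_{i<j}\bigl(T_iT_jf-T_jT_if\bigr)\,dx_i\wedge dx_j .
$$
Since $T_\xi$ is linear in $\xi$, this proves (c) on $P$.

Across the mirrors, $T_\xi$ is defined by the usual formula
$$
\frac{f(x)-f(xs)}{\langle\alpha_s,x\rangle}=\int_0^1(\partial_{\alpha_s}f)\bigl(x-\tau\langle\alpha_s,x\rangle\alpha_s\bigr)\,d\tau .
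$$
It therefore maps $C^m(E)$ to $C^{m-1}(E)$. Since $P$ is dense, (c) for $f\in C^2(E)$ follows by continuity. ∎

## 4. The quantum bundle: proofs of (a) and (b)

### Definitions

The following are the definitions of [6, Appendices A and B], written in the basis of delta functions $\delta_g$ of the algebra of functions on $G$. The group $G$ acts freely on $P$ [8, §1.12], so $P\to P/G$ is a principal bundle. Throughout, $\varphi$ is an ordinary smooth complex $p$-form on $P$. These are the *horizontal* forms.

The algebra $\Omega(P)$ is generated by the horizontal forms and by symbols $e_s$ $(s\in S)$ of degree one, written $[s]$ in [6]. The relations are
$$
e_s\varphi=(-1)^p(s\cdot\varphi)\,e_s,\qquad \sum_{st=g}e_se_t=0\quad(g\neq1). \tag{5}
$$
Put $e=\sum_se_s$. The *germs map* $\pi$ sends $\delta_s$ to $e_s$ for $s\in S$, sends $\delta_1$ to $-e$, and sends every other $\delta_g$ to $0$.

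The differential is given on generators by
$$
d_P\varphi=d\varphi+(-1)^p\sum_s(s\cdot\varphi-\varphi)\,e_s,\qquad d_Pe_s=e\,e_s+e_s\,e. \tag{6}
$$
The second formula is the Maurer–Cartan rule $d_P\pi(\delta_s)=-\sum_{hh'=s}\pi(\delta_h)\pi(\delta_{h'})$, because a reflection is never a product of two reflections.

The coaction is given on generators by
$$
\widehat F\varphi=\sum_g(g\cdot\varphi)\otimes\delta_g,\qquad \widehat Fe_s=\sum_ge_{gsg^{-1}}\otimes\delta_g+1\otimes e_s .
$$
The involution $*$ is complex conjugation on horizontal forms, and $e_s^*=-e_s$.

A *connection* is a linear map $\omega$ from the span of the $e_s$ to $\Omega^1(P)$ such that
$$
\widehat F\omega(e_s)=\sum_g\omega(e_{gsg^{-1}})\otimes\delta_g+1\otimes e_s. \tag{7}
$$
It is *real* if it commutes with $*$. Its *covariant derivative* and *curvature* are
$$
D_\omega\varphi=d_P\varphi-(-1)^p\sum_g(g\cdot\varphi)\,\omega\pi(\delta_g),
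$$
$$
r_\omega(\delta_g)=d_P\,\omega\pi(\delta_g)+\sum_{hh'=g}\omega\pi(\delta_h)\,\omega\pi(\delta_{h'}).
$$

### Proof of (a)

Let $\omega(e_s)=e_s+\lambda_s$. By (3), $\widehat F\lambda_s=\sum_g\lambda_{gsg^{-1}}\otimes\delta_g$, which gives (7). If $k$ is purely imaginary, then $\lambda_s^*=-\lambda_s$, so $\omega$ is real. In $D_\omega\varphi$ the terms containing the $e_s$ cancel by (6), leaving
$$
D_\omega\varphi=d\varphi-(-1)^p\sum_s(s\cdot\varphi-\varphi)\wedge\lambda_s=D\varphi .
$$
In particular, $D_\omega f=\sum_j(T_jf)\,dx_j$. ∎

### Proof of (b)

Work in the algebra $\Omega(P)\otimes\mathbb CG$ and write $e$ for $e\otimes1$. Put
$$
X=\sum_se_s\otimes s,\qquad W=\sum_g\omega\pi(\delta_g)\otimes g=X-e+L .
$$
Since $d\lambda_s=0$, formulas (5) and (6) give $d_P\lambda_s=e\lambda_s+\lambda_se$. Together with the formula for $d_Pe_s$, this gives $d_PW=eW+We$. Hence
$$
\sum_gr_\omega(\delta_g)\otimes g=d_PW+W^2=(W+e)^2-e^2=(X+L)^2-e^2 .
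$$
The second relation in (5) gives $X^2=\sum_se_s^2\otimes1=e^2$. The first relation, together with (3), gives
$$
XL=-\sum_{s,t}\lambda_{sts}\,e_s\otimes(sts-1)s=-LX .
$$
Therefore
$$
\sum_gr_\omega(\delta_g)\otimes g=L^2,
$$
which is zero by the Lemma. ∎

## 5. Remark on complex reflection groups

Sections 2 and 3 also apply to a finite unitary reflection group, acting on holomorphic forms. Take $\theta_s=d\ell_s/\ell_s$, where $\ell_s$ is a linear equation of the mirror of $s$.

Terms of $B_g$ in which $s$ and $t$ share a mirror vanish. If the mirrors differ, the equation $\xi st=\xi$ reads $\xi s-\xi=\xi t^{-1}-\xi$. Its two sides lie on different normal lines, so both are zero. Thus $st$ again determines the span of $\theta_s$ and $\theta_t$, and the rest of the argument is unchanged. This recovers the commutativity theorem of Dunkl and Opdam [5].

## References

1. M. Broué, G. Malle, R. Rouquier, *Complex reflection groups, braid groups, Hecke algebras*, J. Reine Angew. Math. 500 (1998), 127–190.
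2. I. Cherednik, *Generalized braid groups and local r-matrix systems*, Dokl. Akad. Nauk SSSR 307 (1989), no. 1.
3. C. F. Dunkl, *Differential-difference operators associated to reflection groups*, Trans. Amer. Math. Soc. 311 (1989), 167–183.
4. C. F. Dunkl, M. F. E. de Jeu, E. M. Opdam, *Singular polynomials for finite reflection groups*, Trans. Amer. Math. Soc. 346 (1994), 237–256.
5. C. F. Dunkl, E. M. Opdam, *Dunkl operators for complex reflection groups*, Proc. London Math. Soc. 86 (2003), 70–108; arXiv:math/0108185.
6. M. Đurđevich, S. B. Sontz, *Dunkl operators as covariant derivatives in a quantum principal bundle*, SIGMA 9 (2013), 040; arXiv:1108.3769.
7. P. Etingof, X. Ma, *Lecture notes on Cherednik algebras*, arXiv:1001.0432.
8. J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.
9. T. Kohno, *Integrable connections related to Manin and Schechtman's higher braid groups*, Illinois J. Math. 34 (1990), 476–484.
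10. E. M. Opdam, *Complex reflection groups and fake degrees*, arXiv:math/9808026.
11. V. Toledano Laredo, *Flat connections and quantum groups*, arXiv:math/0205185.
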